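\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[The strong $\ell^r$ spherical maximal theorem]
{An elementary proof of the strong $\ell^r$ spherical maximal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J.~B.~Lee, S.~Lee, and J.~Oh proved that, for $d\ge3$ and $2\le r<\infty$,
the maximal operator over all coordinate dilates of the $\ell^r$ sphere is
bounded on $L^p(\R^d)$ exactly when
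\[
 p>\max\left\{\frac{d+1}{d-1},\frac{r}{d-1}\right\}.
\]
We give a short self-contained proof, which also applies when $1<r<2$.
It uses no stationary phase expansion, local smoothing, or decoupling.
In dimension three, where the $L^2$ estimate is critical, we remove a small
part of each selected surface. The removed part gains a power of the
frequency on $L^\infty$, and the remaining part gains a power on $L^2$.
\end{abstract}
\maketitle

\section{Introduction}

Fix $d\ge3$ and $1<r<\infty$, and write $n=d-1$ and $r'=r/(r-1)$.
We denote by $\sigma_r$ the Euclidean surface measure on
\[
 S_r=\{y\in\R^d:|y_1|^r+\dots+|y_d|^r=1\}.
\]
With $\mathrm D_t=\diag(t_1,\dots,t_d)$, the averages and the strong maximal
function of $f\in C_c(\R^d)$ are
\[
 Af(x,t)=\int_{S_r}f(x-\mathrm D_ty)\dd\sigma_r(y),
 \qquad
 Mf(x)=\sup_{t\in(0,\infty)^d}|Af(x,t)|.
\]

The purpose of this paper is to give a simple proof of the following result.
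For $r\ge2$ it is the main theorem of J.~B.~Lee, S.~Lee, and J.~Oh
\cite{LLO26}.

\begin{theorem}\label{thm:main}
Let $d\ge3$, $1<r<\infty$, and $1\le p\le\infty$. The operator $M$ is bounded
on $L^p(\R^d)$ if and only if
\[
 p>p_c(d,r):=\max\left\{\frac{d+1}{d-1},\frac{r}{d-1}\right\}.
\]
\end{theorem}

The examples that exclude $p\le p_c(d,r)$ are in Section~\ref{sec:necessity}.

When $r=2$, the operator $M$ is the multiparameter form of the spherical
maximal operator of Stein \cite{Stein} and Bourgain \cite{Bourgain}.
J.~Lee, S.~Lee, and S.~Oh \cite{LLO25} bounded it for $p>2(d+1)/(d-1)$ by
means of decoupling. Hickman and Zahl \cite{HZ} interpolated those estimates
with a geometric $L^2$ bound to reach $p>2$, and they showed that
$p>(d+1)/(d-1)$ is necessary. The sharp range for $r=2$ and $d\ge4$ was found
independently by Chen \cite{Chen} and in \cite{LLO26}.

The proof in \cite{LLO26} has three substantial parts. The $L^2$ estimates
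come from a factorization of the multiplier by iterated stationary phase,
sector by sector. The passage to all dilations uses an induction over marginal
measures, with a vector-valued bootstrap when $p<2$. Finally, the case $d=3$
needs a two-parameter variable-coefficient decoupling inequality, which is
derived from \cite{GOZZ}. We need none of these. The only results we quote are
Plancherel's theorem, Schur's test, the Riesz--Thorin theorem, and the
one-dimensional Hardy--Littlewood maximal theorem. We do not treat the local
$L^p\to L^q$ estimates that are also proved in \cite{LLO26}.

We cut $S_r$ into dyadic patches, as in \cite{LLO26}, and decompose each patch
in the frequency $R$ dual to the defining function, as in \cite{Chen}. By
positivity, the resulting kernels may be taken to be superpositions of tensor
products of the functions $\chi(y)e^{i\mu y^r}$, with one fixed cutoff $\chi$.
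The $L^2$ estimate and the passage to all dilations then reduce to integration
by parts in one variable. This settles $d\ge4$.

For $d=3$ the $L^2$ estimate has no decay in $R$, and the main new step is
Proposition~\ref{prop:split}, which supplies the missing gain. After
linearization, each point $x$ selects a surface. Two selected surfaces interact
in $TT^*$ only over points where their tangent planes are nearly parallel, and
for most pairs there are few such points. We delete from each surface the small
portion on which it is nearly parallel to too many others. The deleted portion
is small on $L^\infty$. On the rest, the Cauchy--Schwarz inequality reduces
$TT^*$ to pairs of nearby surfaces, and this gives a gain on $L^2$.

The paper is arranged as follows. In Section~\ref{sec:frequency} we state three
estimates and deduce from them the boundedness of $M$. The $L^2$ estimate is
proved in Section~\ref{sec:L2}, and the three-dimensional gain in
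Section~\ref{sec:three}. Section~\ref{sec:global} contains the local-to-global
step and the examples.

The closest earlier argument is that of Chen \cite{Chen} for $r=2$ and $d\ge4$.
Section~\ref{sec:L2} adapts his method of fixing the height of the center and
straightening the last input coordinate. It rests on the classical
linearization and $TT^*$ method of Kolmogorov, Seliverstov, and Plessner, as
used in \cite{Carleson}. The idea of passing to all dilations on $L^2$ at a
logarithmic cost, and interpolating afterwards, is also Chen's. His argument
does not cover $d=3$; see \cite[Section~4]{Chen}. In Section~\ref{sec:three},
the plan of splitting a linearized operator into two parts that are estimated
in different norms comes from Bourgain's proof of the circular maximal theorem
\cite{Bourgain}; see also \cite{GH}. We choose scales by maximizing a density,
as is customary in the two-ends reduction that goes back to Wolff \cite{Wolff}.
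An exceptional part of each ellipsoid is also removed in \cite{HZ}, but there
it serves to avoid higher order tangency and is independent of the
linearization.

\section{Frequency-localized estimates}\label{sec:frequency}

Implicit constants may depend on $d,r,p$, the fixed cutoffs, and auxiliary
exponents such as $\eta$ and $N$. They never depend on the scales $\delta,R$ or
on the choice of a linearization. Let $H_i$ be the Hardy--Littlewood maximal
operator in the variable $x_i$. Then $\mathcal H=H_1\cdots H_d$ is bounded on
$L^q$ for every $q>1$.

\subsection{Dyadic patches and normalized estimates}

Fix $\chi\in C_c^\infty((0,3))$ with $0\le\chi\le1$ and $\chi=1$ on $[1/d,2]$.
Fix an even $\psi_0\in C_c^\infty((-2,2))$ that equals one on $[-1,1]$, and let
$\psi(s)=\psi_0(s)-\psi_0(2s)$. Put
\[
 \Psi_1(v)=\frac1{2\pi}\int\psi_0(s)e^{isv}\dd s,\qquad
 \Psi_R(v)=\frac1{2\pi}\int\psi(s/R)e^{isv}\dd s\quad(R=2,4,8,\dots).
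\]
The partial sums $\sum_{R\le R_0}\Psi_R=R_0\Psi_1(R_0\,\cdot)$ form an
approximate identity.

Let $\delta\in\{1,\frac12,\frac14,\dots\}^n$, $V_\delta=\delta_1\cdots\delta_n$,
and $J=[2^{-r'},2^{r'}]$. For $\beta\in J^n$ and $\rho\in\R$, define
\[
 \Gamma_\beta(y)=|y_d|^r+\sum_{i=1}^n\delta_i^r\beta_i^{r-1}|y_i|^r,
 \qquad
 K_{\beta,\rho}(y)=\Psi_R\bigl(\Gamma_\beta(y)-\rho\bigr)\prod_{i=1}^d\chi(y_i).
\]
For $k\in\Z^d$, let
$K^k_{\beta,\rho}(y)=2^{-k_1-\dots-k_d}K_{\beta,\rho}(\mathrm D_{2^{-k}}y)$,
where $2^k=(2^{k_1},\dots,2^{k_d})$. Set
\[
 M^{\delta,R}_{\loc}f=\sup_{\beta,\rho}|K_{\beta,\rho}*f|,
 \qquad
 M^{\delta,R}f=\sup_{k,\beta,\rho}|K^k_{\beta,\rho}*f|.
\]
We use these definitions in lower dimensions as well, down to $n=0$, with the
same $\chi$. The convolutions are continuous in $(x,\beta,\rho)$. By monotone
convergence, it is therefore enough to bound the linear operators in which the
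parameters are measurable functions of $x$. In particular, the Riesz--Thorin
theorem applies.

\begin{lemma}\label{lem:patch}
For $1<p<\infty$,
\begin{equation}\label{eq:sum}
 \|M\|_{p\to p}\lesssim\sum_{\delta}\sum_{R}V_\delta\|M^{\delta,R}\|_{p\to p}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\ge0$. By symmetry, it suffices to integrate over the part of
$S_r$ where $0<y_i\le y_d$ for all $i$. There $y_d\ge1/d$ and
$\dd\sigma_r\asymp\dd y'$, where $y'=(y_1,\dots,y_n)$. Write
$t_i=2^{\ell_i}\tilde t_i$ with $\ell_i\in\Z$ and $\tilde t_i\in[1,2)$. On the
patch $\delta_i/2<y_i\le\delta_i$, $1\le i\le n$, substitute
\[
 u_i=\tilde t_iy_i/\delta_i\quad(i\le n),\qquad u_d=\tilde t_dy_d .
\]
Then $\chi(u_i)=1$ for every $i$, and $\mathrm D_ty=\mathrm D_{2^k}u$ for some
$k\in\Z^d$ depending on $t,\delta$. The equation of $S_r$ becomes
$\Gamma_\beta(u)=\rho$, with $\beta_i=(\tilde t_d/\tilde t_i)^{r'}\in J$ and
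$\rho=\tilde t_d^{\,r}$. Thus the patch contributes $O(V_\delta F(\rho))$ to
$Af(x,t)$, where
\[
 F(v)=\int_{\Gamma_\beta(u)=v}f(x-\mathrm D_{2^k}u)\prod_{i=1}^d\chi(u_i)\,
 \frac{\dd u'}{ru_d^{r-1}} .
\]
The function $F$ is continuous with compact support, and
$\int F(v)\Psi_R(v-\rho)\dd v=K^k_{\beta,\rho}*f(x)$. Summing in $R$ gives
$F(\rho)\le\sum_RM^{\delta,R}f(x)$.
\end{proof}

Since $\|K_{\beta,\rho}\|_1\lesssim1$ and
$|K_{\beta,\rho}|\lesssim R\,\mathbf 1_{[0,3]^d}$, we have
\begin{equation}\label{eq:trivial}
 \|M^{\delta,R}\|_{\infty\to\infty}\lesssim1,
 \qquad
 M^{\delta,R}f\lesssim R\,\mathcal Hf .
\end{equation}
Bounded values of $R$ therefore contribute a finite amount to \eqref{eq:sum},
and from now on $R$ is large. Put
\[
 \lambda_i=\max\{1,R\delta_i^r\},\qquad
 \Lambda=R^{1/2}\prod_{i=1}^n\lambda_i^{-1/4}.
\]
The following three estimates are proved in Sections~\ref{sec:L2},
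\ref{sec:three}, and~\ref{sec:ltg}, respectively.

\begin{proposition}\label{prop:L2}
For every $n\ge0$, we have $\|M_{\loc}^{\delta,R}\|_{2\to2}\lesssim\Lambda$.
\end{proposition}

\begin{proposition}\label{prop:gain}
Let $n=2$ and $2<p<\infty$. There is $c=c(p)>0$ such that
\[
 \|M_{\loc}^{\delta,R}\|_{p\to p}\lesssim R^{-c}\Lambda^{2/p}
 \qquad\text{whenever }\lambda_1,\lambda_2\ge R^{1/2}.
\]
\end{proposition}

\begin{lemma}\label{lem:ltg}
Let $n\ge0$, $2\le p<\infty$, and $0<\eta<1$. If $\lambda_i\ge R^\eta$ for all
$i\le n$, then, for every $N$,
\[
 \|M^{\delta,R}\|_{p\to p}\lesssim
 (\log R)^{d/p}\|M_{\loc}^{\delta,R}\|_{p\to p}+R^{-N}.
\]
\end{lemma}

We first deduce a bound that holds on every patch.

\begin{lemma}\label{lem:Lp}
Let $1<p<\infty$ and $p^*=\max\{p,p'\}$. For every $\eta>0$,
\begin{equation}\label{eq:Lp}
 \|M^{\delta,R}\|_{p\to p}\lesssim R^{1/p+\eta}\prod_{i=1}^n\lambda_i^{-1/(2p^*)}.
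\end{equation}
\end{lemma}

\begin{proof}
For fixed $y_1$, the kernel $K_{\beta,\rho}$ is $\chi(y_1)$ times a kernel of
the same type in $(y_2,\dots,y_d)$, with a different value of $\rho$. Hence
\[
 M^{\delta,R}f\lesssim H_1\bigl(M^{(\delta_2,\dots,\delta_n),R}f\bigr),
\]
where the inner operator acts in $(x_2,\dots,x_d)$. In this way we discard
every coordinate $i\le n$ with $\lambda_i<R^\eta$. Each discarded coordinate
increases $\Lambda$ by a factor of at most $R^{\eta/4}$. Apply
Lemma~\ref{lem:ltg} and Proposition~\ref{prop:L2} in the remaining coordinates.
As $\eta$ is arbitrary, we obtain \eqref{eq:Lp} for $p=2$.

For $p>2$, interpolate with the $L^\infty$ bound in \eqref{eq:trivial}. For
$p<2$, interpolate with the bound $\|M^{\delta,R}\|_{q\to q}\lesssim_qR$, which
also follows from \eqref{eq:trivial}. As $q\downarrow1$, the interpolation
weight of the $L^2$ estimate tends to $2/p'$. Since
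$R^{1-2/p'}\Lambda^{2/p'}=R^{1/p}\prod_i\lambda_i^{-1/(2p')}$ and
$1\le\lambda_i\le R$, a fixed $q$ close to one gives \eqref{eq:Lp}.
\end{proof}

The case $p=\infty$ of Theorem~\ref{thm:main} is trivial. We now show that the
series \eqref{eq:sum} converges when $p_c(d,r)<p<\infty$.

\subsection{Summation in dimensions \texorpdfstring{$d\ge4$}{d >= 4}}

We can choose $\theta$ with
\[
 \frac1{np}<\theta<\min\left\{\frac1r,\frac1{2p^*}\right\}.
\]
Indeed, $np>r$ by hypothesis. The inequality $np>2p^*$ follows from $n\ge3$
when $p\ge2$, and it is equivalent to $p>(n+2)/n$ when $p<2$. Since
$\lambda_i^{-1/(2p^*)}\le(R\delta_i^r)^{-\theta}$, Lemma~\ref{lem:Lp} gives
\[
 V_\delta\|M^{\delta,R}\|_{p\to p}\lesssim R^{1/p-n\theta+\eta}\,V_\delta^{1-r\theta}.
\]
For small $\eta$ this is summable in $R$ and $\delta$.

\subsection{Summation in dimension three}

Here $p>\max\{2,r/2\}$, so $\gamma=1-r/(2p)$ is positive. Note that
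$\Lambda\le V_\delta^{-r/4}$. If $\lambda_1,\lambda_2\ge R^{1/2}$, then
Proposition~\ref{prop:gain} and Lemma~\ref{lem:ltg} give
\[
 V_\delta\|M^{\delta,R}\|_{p\to p}\lesssim R^{-c/2}V_\delta^\gamma .
\]
Otherwise $V_\delta\le R^{-1/(2r)}$, and Lemma~\ref{lem:Lp} gives
\[
 V_\delta\|M^{\delta,R}\|_{p\to p}\lesssim R^\eta V_\delta^\gamma
 \le R^{\eta-\gamma/(4r)}V_\delta^{\gamma/2}.
\]
Both bounds are summable when $\eta$ is small. This proves the sufficiency in
Theorem~\ref{thm:main}, given the three estimates stated above.

\section{Normalized \texorpdfstring{$L^2$}{L2} estimates}\label{sec:L2}

\subsection{Reduction to a fixed height}

In this section and the next, $x,y,z$ are points of $\R^n$. Let
$\beta:\R^n\to J^n$ and $\rho:\R^n\to\R$ be measurable, and put
\[
 a(y)=\prod_{i=1}^n\chi(y_i),\qquad
 \phi_x(y)=\sum_{i=1}^n\delta_i^r\beta_i(x)^{r-1}|x_i-y_i|^r,\qquad
 \Phi^s_x(y)=a(x-y)e^{is\phi_x(y)}.
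\]
For a bounded measurable function $\kappa$ on $\R^n\times\R^n$, define
\begin{align*}
 T_\kappa G(x)&=\iint\kappa(x,y)a(x-y)
 \Psi_R\bigl(v+\phi_x(y)-\rho(x)\bigr)G(y,v)\dd v\dd y,\\
 U^s_\kappa g(x)&=\int\kappa(x,y)\Phi_x^s(y)g(y)\dd y .
\end{align*}
Given $f$ and a height $x_d$, let
\[
 G_{x_d}(y,v)=r^{-1}v^{1/r-1}\chi(v^{1/r})f(y,x_d-v^{1/r})\quad(v>0),
\]
and let $G_{x_d}=0$ for $v\le0$. A change of variables and Fubini's theorem give
\[
 K_{\beta(x),\rho(x)}*f(x,x_d)=T_1G_{x_d}(x),\qquad
 \int\|G_{x_d}\|_p^p\dd x_d\lesssim\|f\|_p^p .
\]
Consequently,
\begin{equation}\label{eq:height}
 \|M_{\loc}^{\delta,R}\|_{p\to p}\lesssim
 \sup_{\beta(\cdot),\rho(\cdot)}\|T_1\|_{L^p(\R^{n+1})\to L^p(\R^n)} .
\end{equation}

\begin{lemma}\label{lem:T}
We have
\[
 \|T_\kappa\|_{\infty\to\infty}\lesssim\sup_x\int|\kappa(x,y)|a(x-y)\dd y,
 \qquad
 \|T_\kappa\|_{2\to2}\lesssim R^{1/2}\sup_{R/2\le|s|\le2R}\|U^s_\kappa\|_{2\to2}.
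\]
\end{lemma}

\begin{proof}
The first bound holds because $\|\Psi_R\|_1\lesssim1$. For the second, let
$g_s(y)=\int G(y,v)e^{isv}\dd v$. Then
\[
 T_\kappa G(x)=\frac1{2\pi}\int\psi(s/R)e^{-is\rho(x)}U^s_\kappa g_s(x)\dd s .
\]
Apply Minkowski's inequality. By Cauchy--Schwarz and Plancherel,
$\int_{|s|\le2R}\|g_s\|_2\dd s\lesssim R^{1/2}\|G\|_2$.
\end{proof}

\subsection{The \texorpdfstring{$TT^*$}{TT*} estimate}

We begin in one variable. For $x,z\in\R$ and $b,\tilde b\in J$, put
\[
 L(y)=b(x-y)-\tilde b(z-y),\qquad
 \varphi(y)=b^{r-1}|x-y|^r-\tilde b^{r-1}|z-y|^r .
\]
On the interval where $x-y$ and $z-y$ both lie in the convex hull of
$\supp\chi$, we have
\begin{equation}\label{eq:factor}
 \varphi'=-Lm,\qquad
 m(y)=r(r-1)\int_0^1\bigl(wb(x-y)+(1-w)\tilde b(z-y)\bigr)^{r-2}\dd w .
\end{equation}
Here $m\asymp1$, and each derivative of $m$ is bounded. The phase is thus
governed by the affine function $L$, whatever the value of $r$.

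\begin{lemma}\label{lem:one}
Let $\Delta=\max\{|x-z|,|b-\tilde b|\}>0$. For $\epsilon>0$ and $\mu\in\R$,
\begin{gather}
 \bigl|\{y:|x-y|\le5,\ |L(y)|\le\epsilon\}\bigr|\lesssim\epsilon/\Delta,
 \label{eq:sublevel}\\
 \left|\int\chi(x-y)\chi(z-y)e^{i\mu\varphi(y)}\dd y\right|
 \lesssim(1+|\mu|\Delta)^{-1/2}.\label{eq:osc}
\end{gather}
\end{lemma}

\begin{proof}
We have $L'=\tilde b-b$ and $L(y)=(b-\tilde b)(x-y)+\tilde b(x-z)$. Hence
$\Delta\lesssim|L(y)|+|L'|$ when $|x-y|\le5$. If the set in \eqref{eq:sublevel}
is nonempty, then $\epsilon\gtrsim\Delta$ or $|L'|\gtrsim\Delta$, and either
inequality implies \eqref{eq:sublevel}.

In \eqref{eq:osc} we may assume $|\mu|\Delta\ge1$. The set $|L|\le\epsilon$
contributes $O(\epsilon/\Delta)$. Its complement consists of at most two
intervals, on each of which $1/L$ is monotone and bounded by $1/\epsilon$. By
\eqref{eq:factor}, one integration by parts bounds their contribution by
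$O(1/(|\mu|\epsilon))$. Take $\epsilon=(\Delta/|\mu|)^{1/2}$.
\end{proof}

Returning to $\R^n$, define
\[
 \Delta_i(x,z)=\max\{|x_i-z_i|,\ |\beta_i(x)-\beta_i(z)|\}.
\]
The inner product $\langle\Phi_x^s,\Phi_z^s\rangle$ is a product of $n$
integrals of the form \eqref{eq:osc}, with $\mu=s\delta_i^r$. For $|s|\asymp R$
we obtain
\begin{equation}\label{eq:gram}
 |\langle\Phi_x^s,\Phi_z^s\rangle|\lesssim
 \mathbf 1_{\{|x-z|_\infty\le3\}}
 \prod_{i=1}^n\bigl(1+R\delta_i^r\Delta_i(x,z)\bigr)^{-1/2}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:L2}]
The kernel of $U_1^s(U_1^s)^*$ is $\langle\Phi_x^s,\Phi_z^s\rangle$. Since
$\Delta_i(x,z)\ge|x_i-z_i|$, Schur's test and \eqref{eq:gram} give
$\|U_1^s\|_{2\to2}^2\lesssim\prod_i\lambda_i^{-1/2}$. (For $n=0$, the operator
$U_1^s$ is the identity on $\mathbb C$.) By Lemma~\ref{lem:T},
\begin{equation}\label{eq:T1}
 \|T_1\|_{2\to2}\lesssim\Lambda,
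\end{equation}
and the proposition follows from \eqref{eq:height}.
\end{proof}

\section{A power gain in dimension three}\label{sec:three}

Throughout this section $n=2$ and $\lambda_i=R\delta_i^r\ge R^{1/2}$ for
$i=1,2$. We fix measurable functions $\beta(\cdot)$ and $\rho(\cdot)$.

\begin{proposition}\label{prop:split}
Let $c_0=1/500$. There is a measurable $\kappa:\R^2\times\R^2\to[0,1]$ such that
\begin{align}
 \sup_x\int(1-\kappa(x,y))\dd y&\lesssim R^{-c_0},\label{eq:bad}\\
 \sup_{R/2\le|s|\le2R}\|U_\kappa^s\|_{2\to2}
 &\lesssim R^{-c_0}(\lambda_1\lambda_2)^{-1/4}.\label{eq:good}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Write $T_1=T_\kappa+T_{1-\kappa}$. By Proposition~\ref{prop:split},
Lemma~\ref{lem:T}, and \eqref{eq:T1},
\begin{align*}
 \|T_\kappa\|_{2\to2}&\lesssim R^{-c_0}\Lambda,&
 \|T_\kappa\|_{\infty\to\infty}&\lesssim1,\\
 \|T_{1-\kappa}\|_{2\to2}&\lesssim\Lambda,&
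 \|T_{1-\kappa}\|_{\infty\to\infty}&\lesssim R^{-c_0}.
\end{align*}
Interpolate along each row and use \eqref{eq:height}. This gives the claim with
$c=c_0\min\{2/p,1-2/p\}$.
\end{proof}

The rest of the section proves Proposition~\ref{prop:split}.

\subsection{Choice of scales}

A \emph{scale} is a pair $h=(h_1,h_2)$ of integer powers of two with
$h_i\le R^{-1/100}$. Write $[h]=h_1h_2$, and set
\[
 B(x,h)=\{z\in\R^2:\Delta_i(x,z)\le h_i\text{ for }i=1,2\},\qquad
 W(x,h)=|B(x,h)|+[h]^2 .
\]
Then $[h]^2\le W(x,h)\le5[h]$. For each $x$, choose a scale $h(x)$ that
maximizes
\[
 [h]^{-3/4}\,W(x,h).
\]
This quantity is at most $5[h]^{1/4}$, and at the largest scale it is
$\gtrsim R^{-1/40}$. Hence the maximum is attained, and $h=h(x)$ satisfies
\begin{equation}\label{eq:range}
 R^{-1/10}\lesssim[h]\le R^{-1/50},\qquad
 \lambda_ih_i^2\gtrsim R^{3/10}\quad(i=1,2).
\end{equation}
There are $O((\log R)^2)$ such scales. Breaking ties by a fixed ordering makes
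$h(x)$ measurable.

The reason for this choice is the following bound. Let $h=h(x)$, and decompose
$B(x,h)$ into the sets where $\ell_i/2<\Delta_i(x,z)\le\ell_i$, with $\ell$ a
scale and $\ell_i\le h_i$. By maximality,
\begin{equation}\label{eq:near}
\begin{split}
 \int_{B(x,h)}\bigl(\Delta_1(x,z)\Delta_2(x,z)\bigr)^{-1/2}\dd z
 &\lesssim\sum_{\ell\le h}[\ell]^{-1/2}W(x,\ell)\\
 &\le[h]^{-3/4}W(x,h)\sum_{\ell\le h}[\ell]^{1/4}
 \lesssim[h]^{-1/2}W(x,h).
\end{split}
\end{equation}

We now fix a scale $h$ satisfying \eqref{eq:range} and work on the set
$X=\{x:h(x)=h\}$.

\subsection{The exceptional set}

Tile $\R^4$ by the standard grid of half-open boxes with side lengths
$h_1,h_2,h_1,h_2$. Partition $X$ according to the box that contains
$(x,\beta(x))$, and call the nonempty classes \emph{cells}. In each cell $Q$
choose a point $x_Q$, and put
\[
 W_Q=|B(x_Q,2h)|+[h]^2 .
\]
For $x\in Q$ we have $Q\subset B(x,h)\subset B(x_Q,2h)$, so that
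$W(x,h)\le W_Q$. Each cell lies in one rectangle $I$ of the $h_1\times h_2$
grid in $\R^2$, and
\begin{equation}\label{eq:mass}
 \sum_{Q\subset I}W_Q\lesssim[h].
\end{equation}
Indeed, the sum has $O([h]^{-1})$ terms, and the sets $B(x_Q,2h)$ have bounded
overlap and lie in $5I$.

Choose $\zeta\in C_c^\infty((-1,1))$ with $\zeta\ge0$ and
$\sum_{j\in\Z}\zeta(\cdot-j)=1$. For $\tau\in h_1\Z\times h_2\Z$, put
\[
 \zeta_\tau(y)=\prod_{i=1}^2\zeta\Bigl(\frac{y_i-\tau_i}{h_i}\Bigr),
 \qquad
 \omega_i(x,y)=\beta_i(x)(x_i-y_i).
\]
The number $\omega_i(x,y)$ determines the slope of $\phi_x$ at $y$ in the $i$th
direction. Let $C_1=C_1(r)$ be a large constant. We write $Q\sim_\tau Q'$ if
\[
 |x_Q-\tau|_\infty\le5,\qquad|x_{Q'}-\tau|_\infty\le5,\qquad
 |\omega_i(x_Q,\tau)-\omega_i(x_{Q'},\tau)|\le C_1h_i\quad(i=1,2).
\]
This relation is symmetric. Define
\[
 \mathcal N(Q,\tau)=\sum_{Q':\,Q'\sim_\tau Q}W_{Q'},
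\]
and call the pair $(Q,\tau)$ \emph{good} if $\mathcal N(Q,\tau)\le[h]^{3/4}$.
For $x\in Q$, set
\[
 \kappa(x,y)=\sum_{\tau:\,(Q,\tau)\text{ good}}\zeta_\tau(y).
\]
As $h$ varies, this defines $\kappa$ for all $x$. It does not depend on $s$.

We verify \eqref{eq:bad}. Fix $Q$ and $Q'$. If $Q\sim_\tau Q'$ for some $\tau$,
then $|x_Q-x_{Q'}|_\infty\le10$. By \eqref{eq:sublevel}, the possible values of
$\tau_i$ lie in an interval of length $O(\min\{1,h_i/\Delta_i(x_Q,x_{Q'})\})$.
Therefore
\[
 \#\{\tau:Q\sim_\tau Q'\}\lesssim
 \prod_{i=1}^2\bigl(h_i+|x_{Q,i}-x_{Q',i}|\bigr)^{-1}.
\]
Group the cells $Q'$ by the rectangle $I=I_1\times I_2$ that contains them. By
\eqref{eq:mass},
\[
 \sum_\tau\mathcal N(Q,\tau)\lesssim
 \sum_{I:\,\dist(x_Q,I)\lesssim1}\ \prod_{i=1}^2
 \frac{h_i}{h_i+\dist(x_{Q,i},I_i)}\lesssim(\log R)^2 .
\]
Thus $(Q,\tau)$ fails to be good for only $O([h]^{-3/4}(\log R)^2)$ values of
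$\tau$. Since $\int\zeta_\tau=[h]$, we obtain
\[
 \int(1-\kappa(x,y))\dd y\lesssim[h]^{1/4}(\log R)^2\le R^{-1/200}(\log R)^2
 \qquad(x\in Q),
\]
which proves \eqref{eq:bad}.

\subsection{The \texorpdfstring{$L^2$}{L2} estimate off the exceptional set}

Fix $s$ with $R/2\le|s|\le2R$, and write $\Phi_x=\Phi_x^s$. We estimate the
transpose of $\mathbf 1_XU_\kappa^s$. Let $u$ be a bounded function supported
in a bounded subset of $X$, and put $F_Q=\int_Qu(x)\Phi_x\dd x$. By Schur's
test, \eqref{eq:gram}, and \eqref{eq:near},
\begin{equation}\label{eq:cell}
 \|F_Q\|_2^2\lesssim(\lambda_1\lambda_2)^{-1/2}[h]^{-1/2}\,W_Q\,\|u\|_{L^2(Q)}^2 .
\end{equation}
The transpose maps $u$ to
\[
 F=\sum_\tau\zeta_\tau\sum_{Q:\,(Q,\tau)\text{ good}}F_Q .
\]
The supports of the $\zeta_\tau$ have bounded overlap, so
\begin{equation}\label{eq:pairs}
 \|F\|_2^2\lesssim\sum_\tau\ \sum_{Q,Q':\,(Q,\tau),\,(Q',\tau)\text{ good}}
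 |\langle\zeta_\tau F_Q,\zeta_\tau F_{Q'}\rangle| .
\end{equation}

For the terms with $Q\sim_\tau Q'$, we use
\[
 2|\langle\zeta_\tau F_Q,\zeta_\tau F_{Q'}\rangle|\le
 \frac{W_{Q'}}{W_Q}\|\zeta_\tau F_Q\|_2^2+\frac{W_Q}{W_{Q'}}\|\zeta_\tau F_{Q'}\|_2^2 .
\]
By symmetry, the inequality $\sum_\tau\zeta_\tau^2\le1$, and \eqref{eq:cell},
their sum is at most
\begin{equation}\label{eq:related}
 \sum_{(Q,\tau)\text{ good}}\frac{\mathcal N(Q,\tau)}{W_Q}\|\zeta_\tau F_Q\|_2^2
 \le[h]^{3/4}\sum_Q\frac{\|F_Q\|_2^2}{W_Q}
 \lesssim[h]^{1/4}(\lambda_1\lambda_2)^{-1/2}\|u\|_2^2 .
\end{equation}

The other terms are negligible. Suppose that $Q\not\sim_\tau Q'$, $x\in Q$,
$z\in Q'$, and that $\zeta_\tau^2\Phi_x\overline{\Phi_z}$ is not identically
zero. Then $x_Q$ and $x_{Q'}$ are within distance $5$ of $\tau$ in each
coordinate. Hence $|\omega_i(x_Q,\tau)-\omega_i(x_{Q'},\tau)|>C_1h_i$ for some
$i$. For $y$ in the support of $\zeta_\tau^2\Phi_x\overline{\Phi_z}$, we have
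\[
 |\omega_i(x,y)-\omega_i(x_Q,\tau)|+|\omega_i(z,y)-\omega_i(x_{Q'},\tau)|\lesssim h_i .
\]
If $C_1$ is large enough, the affine function
$L(y_i)=\omega_i(x,y)-\omega_i(z,y)$ therefore satisfies $|L|\ge h_i$ there. By
\eqref{eq:factor}, the $y_i$-derivative of the phase is $-s\delta_i^rLm$. The
$j$th derivatives in $y_i$ of the amplitude and of $1/(Lm)$ are $O(h_i^{-j})$
and $O(h_i^{-j-1})$, respectively. Each integration by parts in $y_i$ thus
gains a factor $(\lambda_ih_i^2)^{-1}$, and \eqref{eq:range} gives
\[
 |\langle\zeta_\tau\Phi_x,\zeta_\tau\Phi_z\rangle|\lesssim[h]R^{-2}.
\]
This inner product vanishes unless $|x-z|_\infty\le3$, and for a given $x$ only
$O([h]^{-1})$ values of $\tau$ occur. By Schur's test, the terms of
\eqref{eq:pairs} with $Q\not\sim_\tau Q'$ contribute $O(R^{-2}\|u\|_2^2)$. This
is smaller than the right side of \eqref{eq:related}.

We have shown that
\[
 \|\mathbf 1_XU_\kappa^s\|_{2\to2}\lesssim[h]^{1/8}(\lambda_1\lambda_2)^{-1/4}
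 \le R^{-1/400}(\lambda_1\lambda_2)^{-1/4}.
\]
Summing over the $O((\log R)^2)$ scales $h$ gives \eqref{eq:good} and completes
the proof of Proposition~\ref{prop:split}.\qed

\section{The global theorem and sharpness}\label{sec:global}

\subsection{Local-to-global bounds}\label{sec:ltg}

\begin{proof}[Proof of Lemma~\ref{lem:ltg}]
Let $e_\mu(y)=\chi(y)e^{i\mu|y|^r}$ for $y\in\R$. With $\delta_d=\beta_d=1$, we
have
\begin{equation}\label{eq:tensor}
 K_{\beta,\rho}(y)=\frac1{2\pi}\int\psi(s/R)e^{-is\rho}
 \prod_{i=1}^de_{\mu_i}(y_i)\dd s,\qquad\mu_i=s\delta_i^r\beta_i^{r-1}.
\end{equation}
By hypothesis, $R^\eta\lesssim|\mu_i|\lesssim R$ for every $i\le d$.

Let $P$ be the one-dimensional multiplier operator with symbol
$\vartheta(\xi)=\psi_0(\xi/R^2)-\psi_0(\xi)$. On the support of $1-\vartheta$,
either $|\xi|\le2$ or $|\xi|\ge R^2$. For such $\xi$ and
$R^\eta\lesssim|\mu|\lesssim R$, the phase $\mu y^r-\xi y$ has derivative of
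size $|\mu|+|\xi|$ on $\supp\chi$. Integration by parts shows that
$(1-\vartheta)\widehat{e_\mu}$ and its first two derivatives are
$O((|\mu|+|\xi|)^{-N})$ for every $N$. Hence, for every $N$,
\[
 |e_\mu(y)-Pe_\mu(y)|\lesssim R^{-N}(1+|y|)^{-2}.
\]

For $k\in\Z^d$, let $P_k$ have the symbol $\prod_i\vartheta(2^{k_i}\xi_i)$.
Applying the last estimate to each factor in \eqref{eq:tensor} gives
\[
 |K_{\beta,\rho}(y)-P_0K_{\beta,\rho}(y)|\lesssim R^{-N}\prod_{i=1}^d(1+|y_i|)^{-2}.
\]
After rescaling, we obtain
\[
 M^{\delta,R}f\lesssim
 \Bigl(\sum_k\sup_{\beta,\rho}|K^k_{\beta,\rho}*P_kf|^p\Bigr)^{1/p}+R^{-N}\mathcal Hf .
\]
For each $k$, the supremum over $\beta,\rho$ is a rescaled copy of
$M_{\loc}^{\delta,R}$ and has the same norm. It remains to observe that
\[
 \Bigl(\sum_k\|P_kf\|_p^p\Bigr)^{1/p}\lesssim(\log R)^{d/p}\|f\|_p,
 \qquad2\le p\le\infty .
\]
For $p=2$ this follows from Plancherel's theorem, because $\vartheta$ is
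supported in $1\le|\xi|\le2R^2$. For $p=\infty$ it holds because the kernels of
the $P_k$ are uniformly bounded in $L^1$. Interpolation gives the remaining
cases.
\end{proof}

This completes the proof that $M$ is bounded for $p>p_c(d,r)$.

\subsection{Necessity and failure at the critical exponents}\label{sec:necessity}

We use the configurations of \cite[Appendix~A]{HZ} and
\cite[Section~6.2]{LLO26}, in a form that treats both exponents together.

\begin{lemma}\label{lem:example}
Let $\alpha>n$, and let $B_1\supset B_2\supset\cdots$ be bounded open sets with
$|B_j|\lesssim2^{-j\alpha}$. Suppose that, for every $x$ in a set of positive
measure, there is $t\in(0,\infty)^d$ such that
\begin{equation}\label{eq:cap}
 \sigma_r\{y:x-\mathrm D_ty\in B_j\}\gtrsim2^{-jn}\qquad\text{for all }j\ge1,
\end{equation}
uniformly in $x$. Then $M$ is unbounded on $L^p$ for $1\le p\le\alpha/n$.
\end{lemma}

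\begin{proof}
Let $f_N=\sum_{j=1}^N2^{jn}\mathbf 1_{B_j}$. This is an increasing limit of
nonnegative functions in $C_c(\R^d)$, so any bound for $M$ applies to it. By
\eqref{eq:cap}, $\|Mf_N\|_p\gtrsim N$. On the other hand, $f_N\lesssim2^{jn}$
outside $B_{j+1}$, and $f_N$ vanishes outside $B_1$. Hence
\[
 \|f_N\|_p\lesssim\|f_N\|_{\alpha/n}
 \lesssim\Bigl(\sum_{j=1}^N2^{j\alpha}|B_j|\Bigr)^{n/\alpha}\lesssim N^{n/\alpha}.
\]
Let $N\to\infty$.
\end{proof}

\noindent\emph{The exponent $(n+2)/n$.}
Take $\alpha=n+2$ and
\[
 B_j=\{z\in\R^d:|z|<2^{-j},\ |z_1+\dots+z_d|<4^{-j}\}.
\]
For $x\in[1,2]^d$, put $Y=x_1+\dots+x_d$, $w_i=(x_i/Y)^{1/r}$, and
$t_i=Yw_i^{r-1}$. Then $w\in S_r$, $x=\mathrm D_tw$, and $w_i\asymp1$. If
$y\in S_r$ is close to $w$, then $z=x-\mathrm D_ty$ satisfies
$|z|\lesssim|y-w|$. Moreover, Taylor expansion of the identity
$\sum_iy_i^r=\sum_iw_i^r$ gives
\[
 \sum_iz_i=Y\sum_iw_i^{r-1}(w_i-y_i)=O(|y-w|^2).
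\]
Thus $z\in B_j$ when $|y-w|\le c2^{-j}$ with $c$ small, and \eqref{eq:cap}
holds.

\medskip
\noindent\emph{The exponent $r/n$.}
We may assume $r>n+2$. Take $\alpha=r$ and
$B_j=(-2,2)^n\times(-2^{-jr},2^{-jr})$. For $x\in[0,1]^n\times[1,2]$, let
$t=(1,\dots,1,x_d)$. If $y\in S_r$, $y_d>0$, and $|y'|\le c2^{-j}$, then
$0\le1-y_d\lesssim|y'|^r$. For small $c$ it follows that
\[
 x-\mathrm D_ty=\bigl(x'-y',\,x_d(1-y_d)\bigr)\in B_j,
\]
so \eqref{eq:cap} holds again.

By Lemma~\ref{lem:example}, $M$ is unbounded on $L^p$ whenever
$1\le p\le p_c(d,r)$. This completes the proof of Theorem~\ref{thm:main}.

\end{document}
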